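\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{noth}[thm]{}
\newtheorem*{main}{Theorem}
\newtheorem*{conjintro}{Conjecture}

\begin{document}
\renewcommand{\proofname}{\textsl{\textbf{Proof}}}

\begin{center}
{\bf\Large Sources of Simple Modules, Branching Rules,\\
\vspace*{0.5em} and a Theorem of Danz and M\"uller}

\bigskip
Claude. Autonomous unpublished manuscript
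\end{center}

\begin{abstract}
\noindent
We give a short proof, using no block theory, of Feit's finiteness conjecture
on sources of simple modules for the symmetric and alternating groups, their
double covers, and the Weyl groups of types $B$ and $D$. The proof bounds the
dimension and the field of definition of a source explicitly in terms of the
order of its vertex.

\noindent
{\bf MR Subject Classification:} 20C20, 20C30
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

\begin{noth}\normalfont
Let $F$ be an algebraically closed field of characteristic $p>0$, let $G$ be a
finite group, and let $M$ be an indecomposable $FG$-module. Following Green
\cite{Green}, a \textit{vertex} of $M$ is a subgroup $Q\leq G$ that is minimal
subject to $M$ being a direct summand of $\ind_Q^G(L)$ for some indecomposable
$FQ$-module $L$, and such an $L$ is a \textit{$Q$-source} of $M$. Vertices are
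$p$-groups. Although most $p$-groups have infinitely many indecomposable
modules, Feit \cite{Feit} predicted that few of these arise from simple modules:

\begin{conjintro}[Feit]
For every finite $p$-group $Q$ there is a finite list of $FQ$-modules that
contains, up to isomorphism, the $Q$-sources of all simple $FG$-modules with
vertex $Q$, for all finite groups $G\geq Q$.
\end{conjintro}

Dade \cite{Dade} settled the case of sources of bounded dimension, and Puig
\cite{Pu} that of the symmetric groups. The purpose of this note is to give a
simpler proof of the following extension of Puig's result, which is the main
theorem of Danz and M\"uller \cite{DM}.

\begin{main}[Danz--M\"uller]
For every prime $p$, Feit's Conjecture is true if $G$ is restricted to the
families
$$\{\Sym_n\}_{n\geq 1},\quad \{\Alt_n\}_{n\geq 1},\quad
  \{\widetilde{\Sym}_n\}_{n\geq 1},\quad \{\widehat{\Sym}_n\}_{n\geq 1},\quad
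  \{\widetilde{\Alt}_n\}_{n\geq 1},\quad
  \{\mathfrak{B}_n\}_{n\geq 2},\quad \{\mathfrak{D}_n\}_{n\geq 4}.$$
\end{main}

These are the symmetric and alternating groups, their double covers, and the
Weyl groups of types $B_n$ and $D_n$; see \ref{noth:groups} for the definitions.
\end{noth}

\begin{noth}\normalfont
The proof in \cite{DM}, the only one known to us, has two parts. First, the
order of the defect group of a simple module's block is bounded in terms of the
vertex, family by family, using the classification of the blocks. Then Puig's
finiteness conjecture on source algebras is invoked, which for these groups is
the subject of five papers by Scopes \cite{Sc}, Puig \cite{Pu} and Kessar
\cite{Ke1,Ke2,Ke3}. (The recently announced proof of Donovan's Conjecture
\cite{OAI} is no substitute for these, since Morita equivalence classes do not
record sources.)

\medskip
We bound the source directly instead. If $H$ centralizes the vertex $Q$ and
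$H\cap Q=1$, then the dimension of a source is at most some multiplicity in the
restriction of an \textit{ordinary} irreducible character from $G$ to $H$; this
is Proposition \ref{prop:dim}. For $G=\Sym_n$ the vertex moves only
$m\leq|Q|^2$ points, so we may take $H=\Sym_{n-m}$. By the branching rule, the
multiplicities then count orders in which $m$ given boxes can be removed from a
Young diagram, so they are at most $m!$, however large $n$ is. Since sources
are also defined over a finite field of bounded size, there are finitely many.

\medskip
One argument of this kind covers all seven families. Apart from textbook
modular representation theory, it quotes only Lang's Theorem and the branching
rules for ordinary characters. It does not reprove Puig's Conjecture for these
groups, or the bounds on defect groups in \cite{DM}, as it needs neither.

\medskip
Several ingredients are due to others. Lemma \ref{lemma:knoerr} is a special
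case of Kn\"orr's Theorem \cite{Kn}, and its proof here is extracted from Puig's
theory of multiplicity algebras, as presented in \cite{Thev}. The first half of
the proof of Proposition \ref{prop:dim} is a form of the well-known projectivity
of multiplicity modules. The idea of limiting the orbits of a vertex by
Kn\"orr's Theorem comes from Danz and K\"ulshammer \cite{DK} and from \cite{DM},
where sharper estimates are obtained. Frobenius twists are used for a similar
purpose by Kessar \cite{Ke4}. What we believe to be new is the comparison of
sources with ordinary branching multiplicities.
\end{noth}

\begin{noth}\normalfont
Section \ref{sec:general} contains three results valid for arbitrary finite
groups. In Section \ref{sec:feit} we state our bounds, Theorem \ref{thm:bounds},
reduce them to a coprime situation, and deduce the main theorem. Section
\ref{sec:coprime} treats the coprime situation.

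\medskip
Groups are finite, and modules are finitely generated left modules. We write
$U\mid V$ if $U$ is isomorphic to a direct summand of $V$, and $\Irr(G)$ for the
set of ordinary irreducible characters of $G$. The standard facts that we use
can be found in \cite{NT}.
\end{noth}

\section{Sources, Centralizers, and Ordinary Characters}\label{sec:general}

Throughout this section $G$ is any group, and $D$ is a simple $FG$-module with
vertex $Q$ and $Q$-source $L$.

\begin{noth}\label{noth:facts}\normalfont
{\sl Vertices and sources.}\; The module $L$ has vertex $Q$, and
$L\mid\res_Q^G(D)$. The $Q$-sources of $D$ are the $N_G(Q)$-conjugates of $L$,
so they form at most $|\Aut(Q)|$ isomorphism classes. By Mackey's formula, if
$M$ is indecomposable and $U$ is an indecomposable summand of a restriction of
$M$, then every vertex of $U$ lies in a vertex of $M$. Higman's criterion says
that an $FG$-module $M$ is projective relative to $R\leq G$ if and only if
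$\mathrm{id}_M\in\Tr_R^G(\End_{FR}(M))$, where $\Tr$ is the relative trace.
\end{noth}

\begin{prop}\label{prop:dim}
Let $H\leq C_G(Q)$ with $H\cap Q=1$. Then there are $\chi\in\Irr(G)$ and
$\psi\in\Irr(H)$ such that
$$\dim_F(L)\leq\langle\res_H^G(\chi),\psi\rangle .$$
\end{prop}

\begin{proof}
Put $d:=\dim_F(L)$. We have $QH=Q\times H$. Choose an indecomposable summand $U$
of $\res_{Q\times H}^G(D)$ with $L\mid\res_Q^{Q\times H}(U)$. By
\ref{noth:facts}, some vertex of $U$ contains $Q$ and lies in a $G$-conjugate of
$Q$, so it equals $Q$. Hence $U\mid\ind_Q^{Q\times H}(L')\cong L'\otimes_F FH$
for an indecomposable $FQ$-module $L'$. As $F$ is algebraically closed, outer
tensor products of indecomposable modules are indecomposable. Thus
$U\cong L'\otimes_F P$ for a non-zero projective $FH$-module $P$. Restricting to
$Q$ gives $L'\cong L$, and restricting to $H$ then gives
$$P^{\oplus d}\mid\res_H^G(D).$$

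Let $(\mathbb{K},\mathcal{O},F)$ be a splitting $p$-modular system for $G$ and
$H$, with $\mathcal{O}$ complete. There is an $\mathcal{O}G$-lattice $X$,
affording some $\chi\in\Irr(G)$, whose reduction $\overline{X}$ has $D$ as a
composition factor. So $P^{\oplus d}$ is a subquotient of
$\res_H^G(\overline{X})$ and, being projective, embeds in it. Lift $P$ to a
projective $\mathcal{O}H$-lattice $\widehat{P}$. By projectivity the embedding
lifts to an $\mathcal{O}H$-homomorphism
$\widehat{P}^{\oplus d}\longrightarrow X$, which is injective because its
reduction is. Hence any irreducible constituent $\psi$ of the character of
$\widehat{P}$ occurs at least $d$ times in $\res_H^G(\chi)$.
\end{proof}

The next lemma follows from Kn\"orr's Theorem \cite{Kn}, by which $C_G(Q)$ has a
block with defect group $Z(Q)$. We include a proof that avoids blocks.

\begin{lemma}[Kn\"orr]\label{lemma:knoerr}
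Every normal $p$-subgroup of $C_G(Q)$ is contained in $Q$.
\end{lemma}

\begin{proof}
Let $K:=O_p(C_G(Q))$, a normal subgroup of $N:=N_G(Q)$. Let $G$ act on
$A:=\End_F(D)$ by conjugation, and consider the algebra
$$S:=A^Q\Big/\Big(J(A^Q)+\sum_{R<Q}\Tr_R^Q(A^R)\Big),$$
on which $N/Q$ acts. By Schur's Lemma $A^G=F$. So Higman's criterion gives
$\Tr_Q^G(A^Q)=F$ and $\Tr_R^G(A^R)=0$ for $R<Q$. The ideal
$\sum_{R<Q}\Tr_R^Q(A^R)$ of $A^Q$ is therefore proper, whence $S\neq 0$. By
Mackey's formula, $\Tr_Q^G(a)$ and $\Tr_Q^N(a)$ have the same image in $S$, for
$a\in A^Q$. Thus $\Tr_Q^N(S)=F\cdot 1$. As $\Tr_Q^N(S)$ is an ideal of $S^N$, we
get $S^N=F\cdot 1$.

\medskip
The group $K$ maps to the units of $A^Q$. The elements of $K\cap Q\leq Z(Q)$
become central and unipotent there, and so map to $1\in S$. This gives a
homomorphism from $\overline{K}:=K/(K\cap Q)\cong KQ/Q$ to $S^\times$. Write
$1=\Tr_Q^N(a)$ with $a\in S$. Grouping the terms by right cosets of $KQ$ yields
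$1=\sum_{x\in\overline{K}}xbx^{-1}$ for some $b\in S$. By Higman's criterion,
left multiplication makes $S$ a projective, hence free,
$F\overline{K}$-module. So the image $s\in S$ of $\sum_{x\in\overline{K}}x$ is
non-zero. But $s\in S^N$ is a scalar, and $s^2=|\overline{K}|\,s$. Hence $p$ does
not divide $|\overline{K}|$, that is, $K\leq Q$.
\end{proof}

\begin{lemma}\label{lemma:field}
Suppose that every $p$-regular $g\in G$ is conjugate to $g^{p^2}$. Then $L$ can
be realized over $\mathbb{F}_{p^{2e}}$ for some $e$ with $1\leq e\leq|\Aut(Q)|$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism $c\longmapsto c^{p^2}$ of $F$. Applying
$\sigma$ to the entries of matrix representations commutes with induction and
direct sums. It takes the Brauer character $\varphi$ of $D$ to
$g\longmapsto\varphi(g^{p^2})=\varphi(g)$, so it fixes $D$ up to isomorphism.
Therefore $\sigma$ permutes the isomorphism classes of $Q$-sources of $D$, and
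$\tau:=\sigma^e$ fixes that of $L$ for some $1\leq e\leq|\Aut(Q)|$.

\medskip
If $\rho:Q\longrightarrow\GL_d(F)$ affords $L$, this means that
$\tau(\rho)=a^{-1}\rho a$ for some $a\in\GL_d(F)$. Lang's Theorem \cite{Lang}
says that the map $b\longmapsto b^{-1}\tau(b)$ on $\GL_d(F)$ is surjective. Write
$a=b^{-1}\tau(b)$. Then $b\rho b^{-1}$ is fixed by $\tau$, so its entries lie in
$\mathbb{F}_{p^{2e}}$.
\end{proof}

\section{Reducing Feit's Conjecture to Bounds on Sources}\label{sec:feit}

\begin{noth}\label{noth:groups}\normalfont
{\sl Notation.}\; The double cover $\widetilde{\Sym}_n$ is generated by a central
involution $z$ and elements $t_1,\ldots,t_{n-1}$, subject to $t_it_j=zt_jt_i$ for
$|i-j|>1$ and $t_i^2=(t_it_{i+1})^3=z$. The double cover $\widehat{\Sym}_n$ has
$t_i^2=(t_it_{i+1})^3=1$ instead. Both map onto $\Sym_n$ by
$t_i\longmapsto(i,i+1)$, and $\widetilde{\Alt}_n$ is the preimage of $\Alt_n$ in
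$\widetilde{\Sym}_n$. Further, $\mathfrak{B}_n=C_2\wr\Sym_n$ is the group of
signed permutations, and $\mathfrak{D}_n$ is its subgroup of elements with an
even number of sign changes.

\medskip
Let $(\Gamma_n)_{n\geq 0}$ be one of the four towers
$$(\Sym_n),\qquad(\widetilde{\Sym}_n),\qquad(\widehat{\Sym}_n),\qquad
  (\mathfrak{B}_n),$$
with the natural inclusions $\Gamma_l\leq\Gamma_n$ for $l\leq n$; for the double
covers $\Gamma_0=\Gamma_1=\langle z\rangle$. Let
$\theta:\Gamma_n\longrightarrow\Sym_n$ be the natural epimorphism. Its kernel $T$
is trivial, or $\langle z\rangle$, or the base group $C_2^n$. Each group in the
main theorem has index at most $2$ in some $\Gamma_n$.
\end{noth}

\begin{thm}\label{thm:bounds}
Let $G$ be a subgroup of index at most $2$ in $\Gamma_n$, where $n\geq 1$. Let
$D$ be a simple $FG$-module with vertex $Q$ and $Q$-source $L$, and put $q:=|Q|$.
Then:

\smallskip
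\quad{\rm (a)}\, $\dim_F(L)\leq 2^{q^2+1}\,(q^2)!$.

\smallskip
\quad{\rm (b)}\, $L$ can be realized over $\mathbb{F}_{p^{2e}}$ for some $e$ with
$1\leq e\leq q!$.
\end{thm}

\begin{proof}
If $p$ does not divide $|T|$, these are Propositions \ref{prop:a} and
\ref{prop:b} below. This includes the tower $(\Sym_n)$ for all $p$.

\medskip
Otherwise $p=2$, and $T_0:=G\cap T$ is a normal $p$-subgroup of $G$. So $T_0$
acts trivially on $D$, and hence $\Tr_Q^{QT_0}$ is multiplication by $|QT_0:Q|$
on $\End_{FQ}(D)$. Higman's criterion now forces $T_0\leq Q$, and shows that
$Q/T_0$ is a vertex of $D$ as an $F[G/T_0]$-module. As $L\mid\res_Q^G(D)$, the
group $T_0$ acts trivially on $L$, so $L$ is inflated from a $Q/T_0$-source of
this module. Finally, $G/T_0\cong\theta(G)$ has index at most $2$ in $\Sym_n$.
Since both bounds increase with $q$, the first case gives the result.
\end{proof}

\begin{thm}\label{thm:main}
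Feit's Conjecture is true for the subgroups of index at most $2$ in the groups
$\Sym_n$, $\widetilde{\Sym}_n$, $\widehat{\Sym}_n$ and $\mathfrak{B}_n$, and in
particular for the seven families of the main theorem.
\end{thm}

\begin{proof}
Fix a $p$-group $Q$. By Theorem \ref{thm:bounds}, whatever the group $G$ and the
embedding of $Q$ in $G$, each source in question is afforded by a homomorphism
$Q\longrightarrow\GL_d(\mathbb{F}_{p^{2e}})$ with $d$ and $e$ bounded in terms of
$|Q|$. There are only finitely many such homomorphisms.
\end{proof}

\section{The Coprime Case}\label{sec:coprime}

We keep the notation of Theorem \ref{thm:bounds} and assume that $p$ does not
divide $|T|$. Thus $\Gamma_n=\Sym_n$ or $p$ is odd. Let $m$ be the number of
points moved by $\theta(Q)$, and let $l:=n-m$.

\begin{lemma}\label{lemma:support}
We have $m\leq q^2$.
\end{lemma}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_r$ be the non-trivial orbits of $\theta(Q)$. Each has
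length at most $q$, so it suffices to show $r\leq q$. Let
$Q_i\leq\Sym(\Omega_i)$ be the non-trivial $p$-group induced by $\theta(Q)$ on
$\Omega_i$. Then
$$Z:=Z(Q_1)\times\cdots\times Z(Q_r)$$
is a $p$-group of order at least $2^r$ centralizing $\theta(Q)$. It is normal in
$C_{\Sym_n}(\theta(Q))$, because this centralizer permutes the $\Omega_i$, and
with them the $Q_i$.

\medskip
Put $C:=C_{\Gamma_n}(Q)$. Since $T$ is a normal $p'$-subgroup, the Frattini
argument gives $\theta(C)=C_{\Sym_n}(\theta(Q))$. So $Y:=C\cap\theta^{-1}(Z)$ is
normal in $C$, with $Y/C_T(Q)\cong Z$. Moreover $C_T(Q)$ is central in $Y$. This
is clear if $|T|\leq 2$. If $T=C_2^n$, then $C_T(Q)$ consists of the sign vectors
that are constant on the orbits of $\theta(Q)$, and $Z$ preserves each orbit.
Hence $Y=C_T(Q)\times O_p(Y)$, and $O_p(Y)\cong Z$ is normal in $C$.

\medskip
Thus $O_p(Y)\cap G$ is a normal $p$-subgroup of $C_G(Q)$ of order at least
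$2^{r-1}$. Lemma \ref{lemma:knoerr} gives $r\leq 2^{r-1}\leq q$.
\end{proof}

\begin{noth}\label{noth:branching}\normalfont
{\sl Branching rules.}\; Each $\chi\in\Irr(\Gamma_n)$ has a \textit{shape}, which
we view as a diagram with $n$ boxes. For $\Sym_n$, and for the characters of the
double covers having $z$ in their kernel, it is a partition of $n$. For the other
characters of the double covers it is a partition of $n$ into distinct parts. For
$\mathfrak{B}_n$ it is a pair of partitions of total size $n$. We need the
following weak form of the classical branching rules:

\begin{quote}
{\it The shape of each irreducible constituent of
$\res_{\Gamma_{n-1}}^{\Gamma_n}(\chi)$ arises from that of $\chi$ by deleting one
box. At most two constituents, counted with multiplicity, have a given shape.}
\end{quote}

See \cite[2.4.3]{JK} for $\Sym_n$, \cite[Thm.~10.2]{HH} for the double covers,
and \cite[Sect.~6.1]{GP} for $\mathfrak{B}_n$. The rule is the same for both
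double covers, since multiplying the matrices of the $t_i$ by $\sqrt{-1}$
interchanges their complex representations in which $z$ acts as $-1$.

\medskip
Now apply the rule $m$ times. To pass from the shape of $\chi$ to a given shape
with $l$ boxes, $m$ specified boxes must be deleted in some order. There are at
most $m!$ orders, and each accounts for at most $2^m$ constituents. Hence
\begin{equation}\label{equ:mult}
\langle\res_{\Gamma_l}^{\Gamma_n}(\chi),\eta\rangle\leq 2^m\,m!
\quad\text{for all }\chi\in\Irr(\Gamma_n)\text{ and }\eta\in\Irr(\Gamma_l).
\end{equation}
\end{noth}

\begin{prop}\label{prop:a}
We have $\dim_F(L)\leq 2^{m+1}\,m!\leq 2^{q^2+1}\,(q^2)!$.
\end{prop}

\begin{proof}
As $G$ is normal in $\Gamma_n$, we may conjugate $D$, $Q$ and $L$ by an element
of $\Gamma_n$, and so assume that $\theta(Q)$ fixes $1,\ldots,l$. Then $\Gamma_l$
centralizes $Q$. For $\Sym_n$ this is clear. In a double cover, an element of
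$\Gamma_l$ conjugates $x\in Q$ to $x$ or to $xz$, and the latter is impossible
since $x$ has odd order. In $\mathfrak{B}_n$ we have
$Q\leq\mathfrak{B}_l\times\mathfrak{B}_m$, and the projection of $Q$ to
$\mathfrak{B}_l$ lies in the $2$-group $C_2^l$, so is trivial. Also
$\Gamma_l\cap Q\leq T\cap Q=1$.

\medskip
Apply Proposition \ref{prop:dim} with $H:=G\cap\Gamma_l$ to obtain
$\chi\in\Irr(G)$ and $\psi\in\Irr(H)$, and choose $\chi'\in\Irr(\Gamma_n)$ lying
over $\chi$. Since $|\Gamma_l:H|\leq 2$, the character $\ind_H^{\Gamma_l}(\psi)$
is a sum of at most two irreducible characters. By Frobenius reciprocity and
(\ref{equ:mult}),
$$\dim_F(L)\leq\langle\res_H^{\Gamma_n}(\chi'),\psi\rangle
 =\langle\res_{\Gamma_l}^{\Gamma_n}(\chi'),\ind_H^{\Gamma_l}(\psi)\rangle
 \leq 2^{m+1}\,m!.$$
The second inequality of the proposition follows from Lemma \ref{lemma:support}.
\end{proof}

\begin{prop}\label{prop:b}
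The module $L$ can be realized over $\mathbb{F}_{p^{2e}}$ for some $e$ with
$1\leq e\leq q!$.
\end{prop}

\begin{proof}
In $\Sym_n$ and in $\mathfrak{B}_n$, a $p$-regular element is conjugate to its
$p$-th power, since the two have the same cycle type, respectively signed cycle
type. So, given a $p$-regular $g\in G$, there is $x\in\Gamma_n$ with
$xgx^{-1}=g^pc$. Here either $c=1$, or $\Gamma_n$ is a double cover, $p$ is odd
and $c=z$. In both cases
$$x^2gx^{-2}=(g^pc)^p\,c=g^{p^2}c^{p+1}=g^{p^2},$$
and $x^2\in G$ because $|\Gamma_n:G|\leq 2$. Thus Lemma \ref{lemma:field}
applies, and $|\Aut(Q)|\leq q!$.
\end{proof}

\end{document}
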